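\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\G}{\Gamma}
\newcommand{\vG}{\vec{\Gamma}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Holt}{\mathcal{X}_o(3,9;4)}
\newcommand{\Rose}{\mathrm{R}_{12}(5,2)}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\large On undirected $5$-cycles in tetravalent graphs\\ admitting a half-arc-transitive group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A group of automorphisms of a graph is {\em half-arc-transitive} if it has one orbit on vertices, one on edges and two on arcs. Such a group preserves an orientation of the edges. Anton\v ci\v c and \v Sparl proved that the Doyle-Holt graph and the Rose window graph $\Rose$ are the only tetravalent graphs of girth $5$ in which a $5$-cycle can fail to be directed in such an orientation. We give a short proof of this theorem which uses no alternating cycles, no earlier classification and no computer. An undirected $5$-cycle yields a relation of length $5$ between two automorphisms that are interchanged by an involution, and only two groups, of orders $27$ and $24$, are compatible with such a relation.
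\end{abstract}

\begin{quotation}
Math. Subj. Class.: 05C25, 05C38, 20B25.
\end{quotation}

\section{Introduction}

All graphs in this paper are finite, simple and connected, and groups act on the left. The remaining terminology is fixed in Section~\ref{sec:prelim}.

A half-arc-transitive group of automorphisms orients the edges of a graph, and it is natural to ask how the shortest cycles lie in this orientation. For tetravalent graphs, girth $3$ was treated by Maru\v si\v c and Xu~\cite{MarXu97} and girth $4$ by Maru\v si\v c and Nedela~\cite{MarNed02}. Girth $5$ was investigated by Anton\v ci\v c and \v Sparl~\cite{AS}. Their main theorem~\cite[Theorem~5.5]{AS} says that undirected $5$-cycles occur in exactly two graphs, the Doyle-Holt graph $\Holt$ and the Rose window graph $\Rose$.

The proof in~\cite{AS}, which is the only previous one known to us, is based on alternating cycles. The so-called tightly-attached graphs are handled by means of their classification~\cite{Mar98, Spa08} and an elimination with Sylvester matrices. In the other cases the graph is built up vertex by vertex, separately for two types of $5$-cycles, until its order is seen to be $24$. It is then identified in a census~\cite{PotWil}.
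\medskip

In this paper we prove the same theorem by a short calculation in a group (see Theorem~\ref{the:main}). The vertex stabilizers have order $2$, so walks can be encoded by words in two automorphisms $a$ and $b$ which are conjugate by an involution. The main observation is that, because $5$ is odd, $a$ and $b$ can be chosen so that the word of a given $5$-cycle equals the identity (see Lemma~\ref{lem:word}). This relation and its conjugate force the graph to be a Cayley graph of one of two fixed groups. There are thus at most two examples, and it only remains to check that the two named graphs are examples. The one outside fact we need, apart from the existence of Euler tours, is the usual presentation of $A_4$. In Section~\ref{sec:further} we recover the finer information of~\cite{AS} on the types of $5$-cycles and give a pigeonhole proof of their result that directed $5$-cycles are consistent.

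Several ingredients come from earlier work. Lemma~\ref{lem:stab} is~\cite[Proposition~5.2]{AS}, and our proof is a condensed form of the one given there. The automorphism $\sigma$ in Proposition~\ref{pro:examples} is from~\cite{KKR}, as quoted in~\cite{AS}. Describing a half-arc-transitive action with stabilizers of order $2$ by an involution and one further generator is standard (see for instance~\cite{MarNed98}), and short relators have long been used to classify cubic symmetric graphs~\cite{ConMor95, ConNed07}.

\section{Preliminaries}
\label{sec:prelim}

Let $\G$ be a tetravalent graph. A subgroup $G \leq \Aut(\G)$ is {\em half-arc-transitive} if it is transitive on the vertices and on the edges, but not on the ordered pairs of adjacent vertices. It then has two orbits on such pairs, each the reverse of the other. We fix one of them, view it as an orientation $\vG$ of $\G$, and write $u \to v$ for its members, the {\em arcs of $\vG$}. Every vertex has two out-neighbors and two in-neighbors, $G$ is transitive on the arcs of $\vG$, and no element of $G$ reverses an edge. Conversely, a vertex-transitive group which preserves an orientation and is transitive on its arcs is half-arc-transitive.

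A $5$-cycle is {\em directed} if it is a directed cycle of $\vG$, and {\em undirected} otherwise. As in~\cite{AS}, the {\em type} of an undirected $5$-cycle is the length of its longest directed path. Since $5$ is odd, the type is $2$, $3$ or $4$. These notions do not depend on the choice of $\vG$. If $\G$ has girth $5$, then two distinct vertices have at most one common neighbor, and $\G$ has at least $1+4+12 = 17$ vertices.
\medskip

The {\em Doyle-Holt graph} $\Holt$ (see~\cite{Holt, Mar98}) has the $27$ vertices $u_i^j$, where $i \in \ZZ_3$ and $j \in \ZZ_9$. The {\em Rose window graph} $\Rose$ (see~\cite{Wil08}) has the $24$ vertices $x_i$ and $y_i$, where $i \in \ZZ_{12}$. They are the underlying graphs of the oriented graphs given, respectively, by
\begin{equation}\label{eq:holt}
	u_i^j \to u_{i+1}^{j \pm 4^i}
\end{equation}
and by
\begin{equation}\label{eq:rose}
	x_i \to x_{i+1}, \qquad x_i \to y_i, \qquad y_i \to x_{i+5}, \qquad y_i \to y_{i-2}.
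\end{equation}

We conclude this section with the two groups that will arise. Let
$$
	H_1 = \langle c, d \mid dcd^{-1} = c^{-2},\ cdc^{-1} = d^{-2} \rangle
	\quad \text{and} \quad
	H_2 = \langle c, d \mid c = dc^2d,\ d = cd^2c \rangle .
$$
We write $\Cay(H_i)$ for the graph on $H_i$ in which $h$ is adjacent to $hc^{\pm 1}$ and $hd^{\pm 1}$. The group $H_2$ is the classical binary tetrahedral group (see~\cite{CoxMos}), but all we need is the following.

\begin{lemma}\label{lem:orders}
We have $|H_1| \leq 27$ and $|H_2| \leq 24$.
\end{lemma}

\begin{proof}
In $H_1$ the commutator $dcd^{-1}c^{-1}$ equals $c^{-3}$ by the first relation and $d^3$ by the second. Hence $c^3$ commutes with $d$, so $c^3 = dc^3d^{-1} = c^{-6}$ and $c^9 = 1$. The subgroup $\langle c \rangle$ is normal and contains $d^3$, and thus $|H_1| \leq 27$.

In $H_2$ the relations give $c^3 = (cd^{-1})^2$ and $d^3 = (dc^{-1})^2$, so $z = c^3 = d^{-3}$ is central. The elements $c = (dc)(cd)$ and $d = (cd)(dc)$ are conjugate, and hence so are their cubes $z$ and $z^{-1}$. Therefore $z^2 = 1$. Finally, $H_2/\langle z \rangle$ is a quotient of $\langle c, d \mid c^3 = d^3 = (cd^{-1})^2 = 1 \rangle \cong A_4$, and thus $|H_2| \leq 24$.
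\end{proof}

\section{Words of $5$-cycles}
\label{sec:words}

Throughout this section $\G$ is a tetravalent graph of girth $5$, the group $G \leq \Aut(\G)$ is half-arc-transitive, and $C$ is an undirected $5$-cycle.

\begin{lemma}\label{lem:stab}
The vertex stabilizers in $G$ have order $2$.
\end{lemma}

\begin{proof}
Starting at the first vertex of a longest directed path of $C$, write $C = (v_0,v_1,v_2,v_3,v_4)$ with $v_0 \to v_1 \to v_2$ and $v_0 \to v_4$. Suppose that some $g \in G$ fixes $v_0$ and $v_1$ but moves $v_2$. Then $G$ is transitive on directed $2$-paths. If $v_3 \to v_4$, then $g$ fixes the second out-neighbor $v_4$ of $v_0$, the second in-neighbor $v_3$ of $v_4$, and hence the common neighbor $v_2$ of $v_1$ and $v_3$, a contradiction. So $v_4 \to v_3$, and some $h \in G$ maps $(v_0,v_1,v_2)$ to $(v_0,v_4,v_3)$. Then $h$ maps $v_4$ to $v_1$, and so maps the common neighbor $v_3$ of $v_2$ and $v_4$ to the common neighbor $v_2$ of $v_3$ and $v_1$. Thus $h$ reverses the edge $v_2v_3$, again a contradiction.

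It follows that an element of $G$ fixing an arc of $\vG$ fixes both arcs leaving its head. Following a directed Euler tour of $\vG$ we see that this element is trivial. Hence a vertex stabilizer acts regularly on the two arcs leaving the vertex.
\end{proof}

Fix a vertex $v$ of $C$ and let $G_v = \{1,t\}$. The involution $t$ interchanges the two out-neighbors of $v$, and also the two in-neighbors. Choose $a \in G$ with $v \to av$ and put $b = tat$. Then the out-neighbors of $v$ are $av$ and $bv$, and its in-neighbors are $a^{-1}v$ and $b^{-1}v$. So for every $g \in G$ the four neighbors of $gv$ are the vertices $gsv$ with $s \in S = \{a,a^{-1},b,b^{-1}\}$. Consequently every walk starting at $v$ has the form
$$
	(v,\ s_1v,\ s_1s_2v,\ \ldots,\ s_1s_2\cdots s_nv)
$$
for a unique sequence of elements $s_i \in S$. We call $s_1s_2 \cdots s_n$ the {\em word} of the walk. The letters $a$ and $b$ are the steps along the orientation, their inverses are the steps against it, and the walk backtracks exactly where $s_{i+1} = s_i^{-1}$.

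The group $H = \langle a, b \rangle$ is vertex-transitive since $\G$ is connected. It is nonabelian, since otherwise $aba^{-1}b^{-1}$ would be the word of a $4$-cycle. Conjugation by $t$ shows that {\em every relation between $a$ and $b$ remains true when $a$ and $b$ are interchanged}.

Traverse $C$ once, starting at $v$. The product of the resulting word fixes $v$, so it is $1$ or $t$. We now show that the second possibility can be avoided.

\begin{lemma}\label{lem:word}
The element $a$ can be chosen so that the word $s_1s_2s_3s_4s_5$ of $C$ has product $1$. This word is then cyclically reduced.
\end{lemma}

\begin{proof}
Suppose that the product is $t$. Replace $a$ by $at$, which also maps $v$ to $av$. This replaces $b$ by $ta = bt$, and $S$ by $St$, because $tSt = S$. Put $g_i = s_1 \cdots s_i\,t^i$ for $0 \leq i \leq 5$. The vertices $g_iv$ still run through $C$, and
$$
	g_{i-1}^{-1}g_i = (t^{i-1}s_it^{i-1})\,t \in St .
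$$
These five elements therefore form the new word of $C$, and their product is $g_5 = t \cdot t^5 = 1$.

Now let $s_1s_2s_3s_4s_5 = 1$. No two consecutive letters cancel, as $C$ does not backtrack. Also $s_5 \neq s_1^{-1}$, as $s_1v$ and $s_5^{-1}v = s_1s_2s_3s_4v$ are the two neighbors of $v$ on $C$.
\end{proof}

\section{Graphs with undirected $5$-cycles}
\label{sec:undirected}

We first show that there are at most two graphs of the kind we are looking for.

\begin{proposition}\label{pro:two}
Let $\G$ be a tetravalent graph of girth $5$ with a half-arc-transitive group $G \leq \Aut(\G)$ that gives rise to an undirected $5$-cycle $C$. Then $\G \cong \Cay(H_1)$ or $\G \cong \Cay(H_2)$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:words} and let $w$ be the word from Lemma~\ref{lem:word}. We may shift $w$ cyclically, invert it, or interchange $a$ and $b$ in it, and its product remains $1$. Since $C$ is undirected, $w$ is not a power of one letter. Read cyclically, it thus consists of two or four blocks, which are alternately powers of $a$ and of $b$.

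If there are two blocks, then $a^ib^j = 1 = b^ia^j$ for some nonzero $i$ and $j$ with $|i|+|j| = 5$. Both $a^i$ and $a^j$ then commute with $b$. As $i$ and $j$ are coprime, $H$ is abelian, a contradiction. So there are four blocks, of lengths $2,1,1,1$, and we may assume that
$$
	w = a^2\, b^{\eps}\, a^{\pm 1}\, b^{\pm \eps} \qquad \text{with } \eps \in \{1,-1\},
$$
the two signs being independent. This leaves four possibilities.

\begin{enumerate}
\item[(1)] $w = a^2b^{\eps}ab^{\eps}$. Then $a = (ab^{\eps})^{-2}$ commutes with $ab^{\eps}$, so $H$ is abelian, a contradiction.

\item[(2)] $w = a^2b^{\eps}a^{-1}b^{-\eps}$. With $c = a^{\eps}$ and $d = b^{\eps}$ we get $dcd^{-1} = c^2$ and, by symmetry, $cdc^{-1} = d^2$. Then $c = dcd^{-1}c^{-1} = d^{-1}$, so $H$ is abelian, a contradiction.

\item[(3)] $w = a^2b^{\eps}ab^{-\eps}$. With $c = a^{\eps}$ and $d = b^{\eps}$ we get $dcd^{-1} = c^{-2}$ and, by symmetry, $cdc^{-1} = d^{-2}$. These are the relations of $H_1$.

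\item[(4)] $w = a^2b^{\eps}a^{-1}b^{\eps}$. Then $a = b^{\eps}a^2b^{\eps}$ and, by symmetry, $b = a^{\eps}b^2a^{\eps}$. Raising the latter to the power $\eps$ gives $b^{\eps} = ab^{2\eps}a$. With $c = a$ and $d = b^{\eps}$ these are the relations of $H_2$.
\end{enumerate}

Thus $H$ is a quotient of some $H_i$, with $S = \{c^{\pm 1}, d^{\pm 1}\}$. In particular, $H_i$ acts transitively on the vertices of $\G$, and so their number divides $|H_i|$. This number is at least $17$, while $|H_i| \leq 27$ by Lemma~\ref{lem:orders}, and so the two are equal. Therefore $H \cong H_i$ acts regularly, and $h \mapsto hv$ is an isomorphism from $\Cay(H_i)$ to $\G$.
\end{proof}

Next we verify that there are at least two.

\begin{proposition}\label{pro:examples}
Each of $\Holt$ and $\Rose$ has girth $5$ and admits a half-arc-transitive group that gives rise to a $5$-cycle of type $4$.
\end{proposition}

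\begin{proof}
The maps $u_i^j \mapsto u_{i+k}^{\ell \pm 4^kj}$, where $k \in \ZZ_3$ and $\ell \in \ZZ_9$, form a group which preserves the orientation~\eqref{eq:holt} and is transitive on its arcs.

For $\Rose$ let $\rho$ add $1$ to all subscripts. Let $\sigma$ be the involution which, for each $i$ divisible by $3$, fixes $x_i$ and interchanges
$$
	x_{i+1} \leftrightarrow y_i, \qquad x_{i+2} \leftrightarrow y_{i-2}, \qquad y_{i+2} \leftrightarrow y_{i+8}.
$$
It commutes with $\rho^3$. To see that it preserves the orientation~\eqref{eq:rose}, it therefore suffices to check the arcs leaving one vertex from each of the four orbits of $\langle \rho^3, \sigma \rangle$:
$$
\begin{array}{c|c|c|c|c}
	\text{arcs} & x_0 \to x_1,\, y_0 & x_1 \to x_2,\, y_1 & x_2 \to x_3,\, y_2 & y_2 \to x_7,\, y_0 \\ \hline
	\text{images} & x_0 \to y_0,\, x_1 & y_0 \to y_{10},\, x_5 & y_{10} \to x_3,\, y_8 & y_8 \to y_6,\, x_1
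\end{array}
$$
The first two entries also show that $\sigma$ merges the four $\langle \rho \rangle$-orbits of arcs listed in~\eqref{eq:rose}. So $\langle \rho, \sigma \rangle$ is transitive on these arcs.

Both groups are thus half-arc-transitive, and the required $5$-cycles are
$$
	u_0^0 \to u_1^1 \to u_2^5 \to u_0^7 \to u_1^8 \leftarrow u_0^0
	\qquad \text{and} \qquad
	x_0 \to x_1 \to x_2 \to y_2 \to y_0 \leftarrow x_0 .
$$
There are no shorter cycles, since in each graph one, and hence every, vertex has $16$ other vertices within distance $2$. For $u_0^0$ these are $u_1^{\pm 1}, u_2^{\pm 2}$ and $u_0^{\pm 2}, u_0^{\pm 4}, u_1^{\pm 2}, u_1^{\pm 3}, u_2^{\pm 3}, u_2^{\pm 4}$. For $x_0$ they are $x_1, x_{11}, y_0, y_7$ and $x_2, x_5, x_7, x_{10}, y_1, y_2, y_5, y_6, y_8, y_9, y_{10}, y_{11}$.
\end{proof}

By Proposition~\ref{pro:two} each of these two graphs is isomorphic to $\Cay(H_1)$ or $\Cay(H_2)$. Their orders are $27$ and $24$, so Lemma~\ref{lem:orders} forces $\Holt \cong \Cay(H_1)$ and then $\Rose \cong \Cay(H_2)$. This proves the theorem of Anton\v ci\v c and \v Sparl.

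\begin{theorem}\label{the:main}
Let $\G$ be a tetravalent graph of girth $5$. Some half-arc-transitive subgroup of $\Aut(\G)$ gives rise to an undirected $5$-cycle if and only if $\G$ is isomorphic to $\Holt$ or to $\Rose$.
\end{theorem}

\section{Types and consistency of $5$-cycles}
\label{sec:further}

The proof of Theorem~\ref{the:main} is complete. We end with two supplements, both known from~\cite{AS}. The first collects what is shown about types in~\cite[Section~5]{AS}.

\begin{corollary}\label{cor:types}
Let $\G$ be a tetravalent graph of girth $5$ with a half-arc-transitive group $G \leq \Aut(\G)$ that gives rise to an undirected $5$-cycle. Then either all $5$-cycles are of type $4$, or $\G \cong \Rose$ and all $5$-cycles are of type $3$. Both types occur for $\Rose$.
\end{corollary}

\begin{proof}
We use the notation from the proof of Proposition~\ref{pro:two}. The signs in $w$ show that $C$ is of type $4$ in case~(3) and in case~(4) with $\eps = 1$, and of type $3$ in case~(4) with $\eps = -1$. As $H$ is regular, the word of every $5$-cycle through $v$ has product $1$. Moreover, $c, d \mapsto 1$ defines a homomorphism from $H \cong H_i$ onto $\ZZ_3$.

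If $C$ is of type $4$, then $a$ and $b$ have the same nonzero image. Each such word therefore has exponent sum $\pm 3$, and so all $5$-cycles are of type $4$. Otherwise $\G \cong \Cay(H_2)$, all undirected $5$-cycles are of type $3$ by what we have just shown, and $a$ and $b$ have images $1$ and $-1$. The word of a directed $5$-cycle would then contain one letter four times and the other once, which would make $H$ cyclic.

Type $4$ occurs for $\Rose$ by Proposition~\ref{pro:examples}. For type $3$, note that $H_2$ has an automorphism interchanging $c$ and $d^{-1}$. Together with the left translations it generates a half-arc-transitive group on $\Cay(H_2)$ with the orientation $h \to hc$, $h \to hd^{-1}$. The relator $c^2dc^{-1}d$ traces a $5$-cycle of type $3$.
\end{proof}

A cycle is {\em $G$-consistent} if some element of $G$ rotates it by one step. In view of Theorem~\ref{the:main}, the next statement gives~\cite[Proposition~6.3]{AS}: outside the two exceptional graphs, all $5$-cycles are $G$-consistent.

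\begin{proposition}\label{pro:consistent}
Let $\G$ be a tetravalent graph of girth $5$ with a half-arc-transitive group $G \leq \Aut(\G)$. Then every directed $5$-cycle $C$ is $G$-consistent.
\end{proposition}

\begin{proof}
Each arc of $\vG$ begins four directed $3$-paths, so $G$ has at most four orbits on such paths. Hence some $g \in G$ maps one of the five directed $3$-paths of $C$ to another. The ends of a $3$-path have at most one common neighbor, so $g$ preserves $C$ and rotates it nontrivially. Since $5$ is prime, a power of $g$ rotates $C$ by one step.
\end{proof}

\end{document}
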